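# Predicting the Last Exit of Multidimensional Brownian Motion

Claude

*Autonomous unpublished manuscript*

Let $g$ be the last time before a horizon $T$ at which a Brownian motion $X$ with drift in $\mathbb R^d$ visits a set $K$. We seek a stopping time $\tau$ minimising $\mathsf E|g-\tau|$, or more generally

$$\mathsf E\big[(1-m)(g-\tau)^+ + m(\tau-g)^+\big]\qquad(0<m<1).$$

For every compact $K$ and finite $T$ we characterise the optimal rule through one nonlinear Volterra equation. For the ellipsoid $K=\{\sum x_i^2/a_i\le1\}$, with $d\ge3$, no drift and $T=\infty$, we find the rule in closed form:

$$\tau_*=\inf\Big\{t\ge0\ \Big|\ \sum_i\frac{(X^i_t)^2}{a_i+s_*}\ge1\Big\},\qquad \frac{s_*}{v(s_*)}+\int_{s_*}^\infty\frac{ds}{v(s)}=m\int_0^\infty\frac{ds}{v(s)},$$

where $v(s)=\prod_i(a_i+s)^{1/2}$. With an exponential factor in $v$, the same equation solves the problem for paraboloids under drift and for shrinking ellipsoids on a finite horizon. Each of these rules stops when the conditional probability of a further visit falls to a fixed level, although this probability is in general not a Markov process. Conversely, for a star-shaped body other than an ellipsoid, no rule of this type is optimal for almost every covariance matrix of $X$ and all but countably many $m$. The proof rests on a converse of MacLaurin's theorem on confocal ellipsoids.

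## 1. Introduction

A diffusing particle may leave a region and return many times before it leaves for good. An observer who is to announce the final departure must weigh a premature announcement against a late one. Du Toit, Peskir and Shiryaev [7] solved this problem for the last zero of a linear Brownian motion with drift on a finite horizon, and pointed to multidimensional and discontinuous processes as the harder cases. This paper treats the multidimensional Brownian problem. It is stated in (2.2), and the results are Theorems 3.1–3.3.

The earlier solutions known to us concern real-valued processes. Without drift, the last zero is predicted by the square-root boundary of [10] (see [18], [19]). Transient diffusions were treated by Glover and Hulley [9], which covers the last exit from a ball, and spectrally negative Lévy processes by Baurdoux and Pedraza [2], [3]. The explicit answers under linear loss share one form, familiar from quickest detection: stop when $\mathsf P(g>t\,|\,\mathcal F_t)$ falls to a constant level. We call this a *threshold rule*. In several dimensions this probability no longer describes the state, and two questions arise. What determines the stopping surface, and when is it still given by a threshold?

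Theorem 3.1 answers the first question for every compact target and every drift. Theorem 3.2 gives closed-form solutions for three families of quadrics. Their value functions do not reduce to one variable, yet a threshold rule is optimal. Theorem 3.3 shows that, among star-shaped bodies, the optimality of threshold rules for all covariances and all $m$ characterises ellipsoids. We do not treat processes with jumps.

Several tools come from earlier work. The reduction in Lemma 2.1 follows [19] and [7]. Penalisation is standard for obstacle problems [8]. The uniqueness argument adapts that of Peskir [15], of which multidimensional versions appear in [4] and [5]. The continuation sets on an infinite horizon are weighted quadrature domains in the sense of Sakai [17]. Confocal quadrics were used to solve Stefan problems in [11] and [12].

MacLaurin's theorem says that a harmonic polynomial has the same mean over all solid ellipsoids of a confocal family (see [13]). We need a converse in which the confocal family is replaced by the equipotentials of an unknown body. This differs from the known converse of Newton's theorem (see [6], [13]), which concerns homothetic shells and interior potentials. We have not found it in the literature.

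## 2. Formulation of the problem

Let $B$ be a standard Brownian motion in $\mathbb R^d$, let $\mu\in\mathbb R^d$, and let $X_t=x+\mu t+B_t$ under $\mathsf P_x$. For a closed set $K$ and $T\in(0,\infty]$ put

$$g=\sup\{\,t\in[0,T)\mid X_t\in K\,\}\qquad(\sup\emptyset=0).\tag{2.1}$$

Fix $m\in(0,1)$ and write $L(\tau)=(1-m)(g-\tau)^++m(\tau-g)^+$. The problem is

$$V_*=\inf_\tau\,\mathsf E_x\big[L(\tau)-L(0)\big],\tag{2.2}$$

where $\tau\le T$ ranges over the stopping times of $X$ with finite mean. If $\mathsf E_xg<\infty$, this amounts to minimising $\mathsf E_xL(\tau)$. Subtracting $L(0)$ keeps the problem meaningful when $\mathsf E_xg=\infty$, as happens for a ball in dimensions three and four. The problem of [7] is the case $d=1$, $K=\{0\}$, $m=1/2$.

Throughout, $r$ denotes the time remaining. Set

$$p(r,x)=\mathsf P_x\big(X_t\in K\text{ for some }t\in(0,r)\big),\qquad H(r,x)=m-p(r,x).\tag{2.3}$$

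**Lemma 2.1:** *For every admissible $\tau$,*

$$\mathsf E_x\big[L(\tau)-L(0)\big]=\mathsf E_x\int_0^\tau\big(m-\mathsf P_x(g>t\,|\,\mathcal F_t)\big)\,dt=\mathsf E_x\int_0^\tau H(T-t,X_t)\,dt.\tag{2.4}$$

*The function $H$ is decreasing in $r$, upper semicontinuous on $(0,\infty)\times\mathbb R^d$, and continuous where $x\notin K$. The set $\{H=0\}$ is Lebesgue null.*

**Proof:** We have $L(\tau)-L(0)=\int_0^\tau(m-I(g>t))\,dt$. Fubini's theorem and the Markov property give (2.4).

For $r'<r$ we have $p(r,x)\ge\mathsf E_x\,p(r',X_{r-r'})$. The right side is continuous in $(r,x)$ and increases to $p(r,x)$ as $r'\uparrow r$. Hence $p$ is lower semicontinuous. It increases in $r$, and off $K$ it is a smooth solution of $p_r=\frac12\Delta p+\mu\cdot\nabla p$.

Suppose $x\notin K$ and $p(r+\varepsilon,x)=p(r,x)$. The strong maximum principle gives $p(r'+\varepsilon,x)=p(r',x)$ for all $r'\le r$. By monotonicity, $p(r,x)=p(0+,x)=0$. Thus $p(\cdot,x)$ takes the value $m$ at most once. At each density point of $K$ we have $p=1$. The last claim follows by Fubini's theorem. □

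Let $T<\infty$ and $Q=(0,T]\times\mathbb R^d$. Open sets and boundaries in space-time are taken relative to $Q$. Put $Z_t=(r-t,X_t)$ and

$$V(r,x)=\inf_{\tau\le r}\mathsf E_x\int_0^\tau H(Z_t)\,dt,\qquad C=\{(r,x)\in Q\mid V(r,x)<0\}.\tag{2.5}$$

Then $V\le0$ and $V_*=V(T,x)$. Write $C_r$ for the section of $C$ at $r$. The function $V$ decreases in $r$, so these sections increase.

Let $f(t,\cdot)$ be the density of $\mu t+B_t$. For bounded Borel $F$ on $Q$ define

$$GF(r,x)=\int_0^r\!\!\int_{\mathbb R^d}F(r-t,y)\,f(t,y-x)\,dy\,dt.\tag{2.6}$$

We use the standard properties of this heat potential. It is bounded, continuous, $C^1$ in $x$, and zero at $r=0$. Its weak derivatives $\partial_rGF$ and $D_x^2GF$ are locally square integrable, and $(\partial_r-\frac12\Delta-\mu\cdot\nabla)GF=F$ almost everywhere. By the strong Markov property,

$$GF(r,x)=\mathsf E_x\Big[GF(Z_\tau)+\int_0^\tau F(Z_t)\,dt\Big]\qquad(\tau\le r).\tag{2.7}$$

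A *star-shaped body* will mean a compact set that is star-shaped with respect to every point of some ball. Every convex body is one. Such a set is the closure of its interior and satisfies an interior cone condition. Its complement is connected when $d\ge2$.

## 3. Results and proofs

We begin with general targets. Call $O\subseteq Q$ a *candidate* if it is bounded, open, and contains $\{H<0\}$. The Volterra equation for $O$ is

$$\int_0^r\!\!\int_{O_{r-t}}H(r-t,y)\,f(t,y-x)\,dy\,dt=0\qquad\text{for all }(r,x)\in\partial O.\tag{3.1}$$

**Theorem 3.1:** *Let $K$ be compact, $\mu\in\mathbb R^d$ and $T<\infty$.*

*(i) The first exit time of $(T-t,X_t)$ from $C$ is optimal in (2.2), and*

$$V=G(H1_C).\tag{3.2}$$

*In particular $V$ is $C^1$ in $x$. Up to null sets, $C$ is the only candidate $O$ that solves (3.1) and satisfies $G(H1_O)\le0$.*

*(ii) Suppose that $K$ is star-shaped with respect to every point of the ball $\{|y|\le R_0\}$, where $R_0>|\mu|T$. Then*

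$$C_r=\{\,\ell\omega\mid |\omega|=1,\ 0\le\ell<b(r,\omega)\,\},$$

*where $b$ is locally Lipschitz, increases in $r$, and tends to the radial function of $K$ as $r\downarrow0$. Up to null sets, $C$ is the only candidate solving (3.1), with no sign condition imposed. In particular $b$ is the only continuous boundary function of such a candidate.*

**Proof:** 1. *Representation of the value.* Let $\psi(y)=\min\{1,(1+y)^+\}$. Picard iteration gives a bounded continuous solution of the Volterra equation

$$V_n=G(H-k_n),\qquad k_n=H^+\psi(nV_n).$$

On $\{V_n>0\}$ we have $H-k_n\le0$. Applying (2.7) at the exit time from this set shows that $V_n\le0$.

Along a subsequence, $k_n$ converges weak-$*$ in $L^\infty(Q)$ to some $k\ge0$. Then $V_n\to W:=G(H-k)\le0$ pointwise. On $\{W<0\}$ we have $k_n\to0$ pointwise, so $k=0$ almost everywhere there. By (2.7),

$$W(r,x)\le\mathsf E_x\int_0^\tau H(Z_t)\,dt$$

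for all $\tau\le r$, with equality at the exit time from $\{W<0\}$. Hence $W=V$, and this exit time is optimal.

The weak first derivatives of a Sobolev function vanish almost everywhere on its zero set. Apply this to $V$ and then to $\nabla V$. It gives $H-k=0$ almost everywhere on $\{V=0\}$, which proves (3.2). Since $V=0$ on $\partial C$, the set $C$ solves (3.1).

2. *The set $C$ is a candidate.* The set $\{H<0\}$ is open, and waiting until $Z$ leaves it shows that it lies in $C$. We claim that, with $R=(2dr/m)^{1/2}$,

$$V(r,x)=0\quad\text{if}\quad\operatorname{dist}(x,K)\ge2R+2|\mu|r.\tag{3.3}$$

Let $\sigma$ be the first time that $|B|=R$. Before $\sigma\wedge r$, the distance from $X_t$ to $K$ is at least $R+|\mu|r$. Doob's inequality then gives $p(Z_t)\le dr/R^2=m/2$. Also $R^2\,\mathsf P(\sigma<\tau)\le d\,\mathsf E(\tau\wedge\sigma)$. As $H\ge-1$, it follows that

$$\mathsf E_x\int_0^\tau H(Z_t)\,dt\ \ge\ \frac m2\,\mathsf E(\tau\wedge\sigma)-r\,\mathsf P(\sigma<\tau)\ \ge\ 0.$$

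This proves (3.3), so $C$ is bounded.

3. *Uniqueness with the sign condition.* Let a candidate $O$ solve (3.1), and put $U=G(H1_O)$. Formula (2.7) at the entry time to $\overline O$, truncated at $r$, shows that $U=0$ off $O$. The same formula at the exit time $\tau_O$ from $O$ gives

$$U(r,x)=\mathsf E_x\int_0^{\tau_O}H(Z_t)\,dt\ \ge\ V(r,x).\tag{3.4}$$

Suppose that $U\le0$. Since $H1_O\le H$, formula (2.7) gives $U\le V$. Thus $U=V$, and so $H1_O=H1_C$ almost everywhere. By Lemma 2.1, $O=C$ up to a null set.

4. *Shape of $C$.* Assume the hypothesis of (ii). Fix $r\le T$, $\lambda\in(0,1)$ and $|y|\le R_0-|\mu|T$. Consider the map

$$\Psi(r',x')=\big(\lambda^2r',\ \lambda x'+(1-\lambda)(y-\lambda(r-r')\mu)\big)\qquad(0\le r'\le r).$$

The spatial part of $\Psi(Z_t)$ is $\lambda x+(1-\lambda)y+\lambda^2t\mu+\lambda B_t$. So $\Psi$ turns $Z$ into a copy of $Z$ run with the clock $\lambda^2t$. By star-shapedness, $\Psi$ maps $[0,r]\times K$ into $[0,\lambda^2r]\times K$. Hence $H\circ\Psi\le H$, and

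$$V\big(\lambda^2r,\lambda x+(1-\lambda)y\big)\le\lambda^2V(r,x).\tag{3.5}$$

Since $C_{\lambda^2r}\subseteq C_r$, the uniformly bounded open sets $C_r$ are star-shaped with respect to a fixed ball. Their radial functions $b(r,\cdot)$ are therefore uniformly Lipschitz. Taking $y=0$ gives

$$\lambda\, b(r,\omega)\le b(\lambda^2r,\omega)\le b(r,\omega),$$

so $b$ is locally Lipschitz in $r$. The limit at $r=0$ follows from (3.3) and from $\operatorname{int}K\subseteq C_r$.

5. *Removal of the sign condition.* Let $O$ and $U$ be as in Step 3, with no assumption on the sign of $U$. Put $D^\circ=Q\setminus\overline C$, and suppose that $O$ meets $D^\circ$. By Lemma 2.1, there is a point $(r_0,x_0)\in O\cap D^\circ$ with $r_0<T$ near which $H>0$.

Choose $x$ on the ray through $x_0$, so far out that $(0,T]\times\{x\}$ misses $\overline O\cup\overline C$. Start $Z$ at $(T,x)$, and let $\sigma$ be its exit time from $D^\circ$. Then

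$$0=U(T,x)=\mathsf E_xU(Z_\sigma)+\mathsf E_x\int_0^\sigma(H1_O)(Z_t)\,dt.\tag{3.6}$$

Here $U(Z_\sigma)\ge V(Z_\sigma)=0$ by (3.4), and the integrand is nonnegative. Consider a path that waits at $x$ and then moves quickly along the ray, reaching $x_0$ at remaining time $r_0$. It stays in $D^\circ$, and $Z$ follows it closely with positive probability. The last term in (3.6) is therefore positive, a contradiction.

Since $\partial C$ is null, $O\subseteq C$ up to a null set. As $H\ge0$ off $O$, we obtain $V-U=G(H1_{C\setminus O})\ge0$. Hence $U\le0$, and Step 3 applies. □

We turn to explicit solutions. Fix numbers $a_i>0$ and consider the following three problems.

**(a) Ellipsoid.** Here $d\ge3$, $\mu=0$, $T=\infty$ and $K=\{q_0\ge0\}$, where

$$q_s(y)=1-\sum_{i=1}^d\frac{y_i^2}{a_i+s}.$$

Put $\gamma=0$.

**(b) Paraboloid with drift.** Here $d\ge1$, $\mu=\gamma e_d$ with $\gamma>0$, $T=\infty$ and $K=\{q_0\ge0\}$, where

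$$q_s(y)=s-2y_d-\sum_{i=1}^{d-1}\frac{y_i^2}{a_i+s}.$$

**(c) Shrinking ellipsoid.** Here $d\ge1$, $\mu=0$, $T<\infty$, and $q_s$ and $K$ are as in (a). The target at time $t$ in (2.1) is $\sqrt{T-t}\,K$. Put $\gamma=1/2$.

In each case define

$$v(s)=e^{\gamma s}\prod_i(a_i+s)^{1/2},\qquad J=\int_0^\infty\frac{ds}{v(s)},\qquad\eta(s)=\frac1J\int_s^\infty\frac{ds'}{v(s')}.$$

**Theorem 3.2:** *The equation*

$$\eta(s_*)+\frac{s_*}{J\,v(s_*)}=m\tag{3.7}$$

*has a unique root $s_*>0$. Put*

$$U(y)=\frac1{2J}\int_0^{s_*}q_s(y)^+\,\frac{s\,ds}{v(s)}.\tag{3.8}$$

*In (a) and (b) we have $V_*=-U(x)$, and $\tau_*=\inf\{t\ge0\mid q_{s_*}(X_t)\le0\}$ is optimal. In (c) we have $V_*=-T\,U(x/\sqrt T)$, and $\tau_*=\inf\{t\ge0\mid q_{s_*}(X_t/\sqrt{T-t})\le0\}$ is optimal. In all three cases*

$$\tau_*=\inf\{\,t\ge0\mid\mathsf P_x(g>t\,|\,\mathcal F_t)\le\eta(s_*)\,\}.\tag{3.9}$$

**Proof:** 1. *A common form.* In (a) and (b) put $Y=X$ and $\delta=0$. In (c) use the time change $t=T(1-e^{-u})$, as in [10], and put $Y_u=X_t/\sqrt{T-t}$ and $\delta=1$. The generator $\mathbb L$ of $Y$ is $\frac12\Delta$ in (a), $\frac12\Delta+\gamma\partial_d$ in (b), and $\frac12\Delta+\frac12y\cdot\nabla$ in (c).

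Let $h(y)$ be the probability that $Y$, started at $y$, visits $K$ at a positive time. The first equality in (2.4) holds for moving targets too. Up to the factor $T$ in (c), it identifies $-V_*$ with

$$\sup_\sigma\,\mathsf E_y\int_0^\sigma e^{-\delta u}\big(h(Y_u)-m\big)\,du.\tag{3.10}$$

Here $\sigma$ has finite mean in (a) and (b), and is unrestricted in (c).

Write a dot for $\partial/\partial s$. Direct differentiation gives, in all three cases,

$$|\nabla q_s|^2=4\dot q_s,\qquad(\mathbb L-\delta)\,q_s=-2\,\dot v(s)/v(s).\tag{3.11}$$

2. *The hitting probability.* For $y\notin K$ let $\theta(y)>0$ be the unique root of $q_\theta(y)=0$, and put $\theta=0$ on $K$. The function $\theta$ is locally Lipschitz, and smooth off $K$. There $\nabla\theta=-\nabla q/\dot q$, so that

$$|\nabla\theta|^2=4/\dot q,\qquad\nabla q\cdot\nabla\theta=-4.\tag{3.12}$$

Applying $\mathbb L$ to $q_{\theta(y)}(y)=0$ gives

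$$\mathbb Lq+\nabla\dot q\cdot\nabla\theta+\tfrac12\ddot q\,|\nabla\theta|^2+\dot q\,\mathbb L\theta=0.$$

The first identity in (3.11) implies $\nabla\dot q\cdot\nabla q=2\ddot q$, so the two middle terms cancel. Hence $\mathbb L\theta=2\dot v/(v\dot q)$, and

$$\mathbb L\,\eta(\theta)=\frac2{\dot q}\Big(\ddot\eta+\frac{\dot v}v\,\dot\eta\Big)=0\quad\text{off }K.$$

Moreover $\theta(Y_u)\to\infty$ almost surely. Indeed $|Y_u|\to\infty$ in (a) and (c), while $\theta(y)\ge2y_d$ in (b). Optional stopping and the smoothness of $\partial K$ give

$$h=\eta\circ\theta.\tag{3.13}$$

3. *The free-boundary problem.* Put $\bar\eta(s)=\eta(s)+s/(Jv(s))$. Then

$$\bar\eta(0)=1,\qquad\bar\eta(\infty)=0,\qquad\frac{d\bar\eta}{ds}=-\frac{s\,\dot v}{Jv^2}<0\quad(s>0).$$

So (3.7) has a unique root. The function $U$ is nonnegative and vanishes on $\{\theta\ge s_*\}$. Its gradient

$$\nabla U=\frac1{2J}\int_{\theta\wedge s_*}^{s_*}\nabla q_s\,\frac{s\,ds}{v(s)}$$

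is locally Lipschitz. On $\{\theta<s_*\}\setminus\partial K$, equations (3.11) and (3.12) give

$$(\mathbb L-\delta)U=-\int_\theta^{s_*}\frac{s\,\dot v}{Jv^2}\,ds+\frac{\theta}{Jv(\theta)}=\bar\eta(s_*)-\eta(\theta)=m-h.\tag{3.14}$$

On $\{\theta\ge s_*\}$ we have $h\le\eta(s_*)<m$.

4. *Verification.* Itô's formula holds for a nondegenerate diffusion and a function with locally Lipschitz gradient [14, Section 2.10]. Let $\sigma_n$ be the minimum of $n$ and the exit time of $Y$ from the ball of radius $n$. Then

$$U(y)=\mathsf E_y\Big[e^{-\delta(\sigma\wedge\sigma_n)}U(Y_{\sigma\wedge\sigma_n})+\int_0^{\sigma\wedge\sigma_n}e^{-\delta u}\big(h(Y_u)-m\big)\,I(\theta(Y_u)<s_*)\,du\Big].$$

Letting $n\to\infty$ shows that $U(y)$ is at least the supremum (3.10).

Now let $\sigma$ be the entry time to $\{\theta\ge s_*\}$. It has finite mean: in (a) and (c) it is an exit time from a bounded set, and in (b) it is at most the passage time of $Y^d$ above $s_*/2$. The first term in the expectation tends to zero by dominated convergence. Indeed, $U$ is bounded in (a) and (c). In (b), $U(y)$ is at most a constant times $(s_*-2y_d)^+$, and $\inf_uY^d_u$ is integrable. Thus $\sigma$ attains $U(y)$. Finally, (3.9) follows from (3.13). □

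By (3.12), the quadratic variation of $h(Y)$ depends on the position of $Y$ along a level surface of $h$, apart from the radial and one-dimensional cases. So (3.9) does not come from a one-dimensional reduction. We now show that it is special to ellipsoids.

Let $d\ge3$ and $T=\infty$, and let $K$ be a star-shaped body. Let $X=x+\Sigma^{1/2}B$, where $x\in K$ and $\Sigma$ is positive definite. Denote by $\mathcal M(\Sigma)$ the set of $m\in(0,1)$ for which some threshold rule is optimal in (2.2).

**Theorem 3.3:** *(i) If $K$ is an ellipsoid, then $\mathcal M(\Sigma)=(0,1)$ for every $\Sigma$.*

*(ii) If $K$ is not an ellipsoid, then $\mathcal M(\Sigma)$ is at most countable for Lebesgue almost every $\Sigma$.*

*(iii) If $K$ is a body of revolution and not an ellipsoid, then $\mathcal M(\mathrm{Id})$ is at most countable.*

**Proof:** With $A=\Sigma^{-1/2}$, the problem is that of a standard Brownian motion with target $AK$. So (i) follows from Theorem 3.2(a).

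In Steps 1–6 we take $\Sigma=\mathrm{Id}$. The hitting probability $h$ of $K$ is continuous, and $\{h=1\}=K$. It is a constant multiple of the Newtonian potential of the normalised equilibrium measure of $K$ (see [16]).

Place the origin at the centre of a ball with respect to which $K$ is star-shaped. Scaling gives $h(\lambda y)\ge h(y)$ for $0<\lambda<1$. The function $y\cdot\nabla h$ is harmonic off $K$, so it is strictly negative there by the maximum principle. Hence the sets

$$K_z=\{h>z\}\qquad(0<z<1)$$

are bounded star-shaped domains whose radial functions are jointly analytic in $z$ and the direction. The nontrivial threshold rules are the exit times $\tau_z$ from these domains.

1. *The infinite horizon.* Let $V(y)$ be the value of (2.2) from $y$, and now write $C=\{V<0\}\subseteq\mathbb R^d$. Enclose $K$ in a ball. This increases $h$, so Theorem 3.2(a) shows that $V$ is bounded and has compact support.

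Truncating stopping times shows that $V(r,y)\downarrow V(y)$ as $r\to\infty$. Hence $C_r\uparrow C$. Apply (2.7) to (3.2) at a fixed time $t$, let $r\to\infty$, and then let $t\to\infty$. By transience,

$$V(y)=\mathsf E_y\int_0^\infty\big((m-h)1_C\big)(X_t)\,dt.\tag{3.15}$$

Thus $V$ is continuous, and $\frac12\Delta V=(h-m)1_C$ in the sense of distributions. Also $\{h>m\}\subseteq C$, so stopping at once is not optimal from $x\in K$.

2. *A moment identity.* By (3.15),

$$\mathsf E_x\int_0^{\tau_z}(m-h)(X_t)\,dt-V(x)=\mathsf E_x\int_0^{\tau_z}\big((m-h)1_{C^c}\big)(X_t)\,dt+\mathsf E_x\big[-V(X_{\tau_z})\big].$$

Both terms on the right are nonnegative. Suppose that $\tau_z$ is optimal, so that both vanish.

The Green function of $K_z$ is positive and $\{h=m\}$ is null, so $K_z\setminus C$ is null. The exit distribution has full support on $\partial K_z$, so $V=0$ there. In particular $z\le m$. Outside $\overline{K_z}$ the function $V\le0$ is then superharmonic, and it vanishes on the boundary and near infinity. Hence $V=0$ there, and $C=K_z$ up to a null set.

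Testing $\frac12\Delta V=(h-m)1_C$ against a harmonic polynomial $\varphi$ now gives

$$\int_{K_z}h\,\varphi\,dy=m\int_{K_z}\varphi\,dy.\tag{3.16}$$

3. *The MacLaurin property.* Say that $K$ has *property* (M) if every harmonic polynomial has the same mean over all the sets $K_z$. Letting $z\uparrow1$ shows that this is also its mean over $K$. We claim that (M) holds if $\mathcal M(\mathrm{Id})$ is uncountable.

Put $M_\varphi(z)=\int_{K_z}\varphi$ and $I_\varphi(z)=\int_{K_z}h\varphi$. These functions are analytic on $(0,1)$ and satisfy $I_\varphi'=zM_\varphi'$. Let $\bar h=I_1/M_1$, so that $\bar h(z)>z$.

Taking $\varphi=1$ in (3.16) gives $m=\bar h(z)$, so distinct values of $m$ have distinct thresholds. Hence $I_\varphi=\bar hM_\varphi$ for uncountably many $z$, and by analyticity for all $z$. Differentiation yields

$$(\bar h-z)M_\varphi'+\bar h'M_\varphi=0.$$

The positive function $M_1$ solves the same linear equation. Therefore $M_\varphi/M_1$ is constant, which proves the claim. Together with (i), this also recovers MacLaurin's theorem: ellipsoids have property (M).

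4. *Expansion at infinity.* Let $\nu$ be any probability measure supported in $\{|w|\le R\}$. Put

$$N(y)=\int|y-w|^{2-d}\,\nu(dw),\qquad\Omega_\rho(\nu)=\{N>\rho^{2-d}\}.$$

We have $y\cdot\nabla N<0$ for $|y|>R$. For $\rho>2R$, the set $\Omega_\rho$ is therefore a star-shaped domain lying between the balls of radii $\rho-R$ and $\rho+R$. Say that $\nu$ has *property* (M$_\infty$) if the mean of each harmonic polynomial over $\Omega_\rho$ is constant for large $\rho$.

For $|\omega|=1$ and small $t>0$ we have

$$N(\omega/t)=t^{d-2}F(t\omega),\qquad F=1+Y_1+Y_2+\cdots.$$

Here $Y_n$ is a homogeneous harmonic polynomial of degree $n$ whose coefficients are linear in the moments of $\nu$. Put $\varepsilon=1/\rho$. The radial function $1/t$ of $\Omega_\rho$ is determined by

$$\varepsilon=t\,F(t\omega)^{1/(d-2)}.$$

Write $\Lambda_\beta(F)=(F^\beta-1)/\beta$, with $\Lambda_0(F)=\log F$. Let $[\,\cdot\,]_n$ denote the homogeneous part of degree $n$. For an integer $j\ge1$, Lagrange inversion gives

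$$\frac{t^{-j}}j=\frac{\varepsilon^{-j}}j+\frac1{d-2}\sum_{n\ge1}\varepsilon^{n-j}\,\big[\Lambda_{(j-n)/(d-2)}(F)\big]_n(\omega),\tag{3.17}$$

uniformly in $\omega$ for small $\varepsilon$. Indeed, the coefficient of $\varepsilon^{n-j}$ in $t^{-j}$ is the residue of $t^{-j}\varepsilon^{j-n-1}d\varepsilon$, and one integrates by parts in $t$.

Let $\varphi$ be harmonic and homogeneous of degree $k$. Multiply (3.17), with $j=d+k$, by $\varphi(\omega)$ and integrate over the sphere. A homogeneous polynomial of degree $n$ is orthogonal to $\varphi$ unless $n=k+2i$ with $i\ge0$. Hence

$$\int_{\Omega_\rho}\varphi\,dy=\sum_{i\ge0}c_i(\varphi)\,\rho^{d-2i},\qquad c_i(\varphi)=\frac1{d-2}\int\varphi\,\big[\Lambda_{(d-2i)/(d-2)}(F)\big]_{k+2i}\,d\omega,\tag{3.18}$$

except that $c_0(1)$ is the volume of the unit ball. In particular, (M$_\infty$) implies

$$c_2(\varphi)\,c_0(1)=c_0(\varphi)\,c_2(1).\tag{3.19}$$

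5. *Measures with an axis of symmetry.* We prove the following statement.

*If $\nu$ is invariant under the rotations about an axis and has property* (M$_\infty$)*, then near infinity $N$ equals the potential of the normalised equilibrium measure of an ellipsoid of revolution about that axis.*

Move the origin to the barycentre of $\nu$, so that $Y_1=0$. Let $e$ be a unit vector along the axis. Let $P_n$ be the zonal solid harmonic of degree $n$ with $P_n(te)=t^n$. On the sphere it is a positive multiple of the Gegenbauer polynomial $C_n^{(d-2)/2}(\omega\cdot e)$. By symmetry, $Y_n=y_nP_n$ for real numbers $y_n$.

The series that enters $c_2$ is

$$\Lambda_{(d-4)/(d-2)}(F)=(F-1)-\frac{(F-1)^2}{d-2}+\cdots.\tag{3.20}$$

Its linear term contributes nothing to $c_2(P_k)$, because $Y_{k+4}$ is orthogonal to $P_k$. It follows that $c_2(1)$ is a multiple of $y_2^2$, and that for $k\ge1$

$$c_2(P_k)=-\frac{2\,y_2\,y_{k+2}}{(d-2)^2}\int P_kP_2P_{k+2}\,d\omega+\big(\text{a polynomial in }y_2,\dots,y_{k+1}\big).\tag{3.21}$$

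The integral is nonzero, since on the sphere $P_kP_2$ is a polynomial in $\omega\cdot e$ of degree exactly $k+2$. Also, $c_0(P_k)$ depends only on $y_2,\dots,y_k$. If $y_2\ne0$, equation (3.19) therefore determines $y_3,y_4,\dots$ successively from $y_2$.

If $y_2=0$, we claim that every $y_n$ vanishes. Otherwise let $n\ge3$ be the least index with $y_n\neq0$. Since $c_2(1)=0$, equations (3.19) and (3.20) with $\varphi=P_{2n-4}$ give

$$y_n^2\int P_{2n-4}\,P_n^2\,d\omega=0.$$

By Dougall's linearisation formula [1, Section 6.8], for $\lambda>0$ the square $(C_n^\lambda)^2$ is a combination of $C^\lambda_0,C^\lambda_2,\dots,C^\lambda_{2n}$ with strictly positive coefficients. The integral is thus positive, a contradiction.

In both cases $y_2$ determines $N$ near infinity. It remains to see that every value of $y_2$ occurs for an ellipsoid of revolution. Under (M$_\infty$), the mean of $P_2$ over $\Omega_\rho$ is $c_0(P_2)/c_0(1)$, a fixed positive multiple of $y_2$. The centred ellipsoid with squared semi-axes $a_1$ along $e$ and $a_2$ across $e$ has property (M). The mean of $P_2$ over it is $(a_1-a_2)/(d+2)$, which takes every real value. This proves the statement.

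6. *Proof of (iii).* Let $K$ be a body of revolution with $\mathcal M(\mathrm{Id})$ uncountable. By Steps 3 and 5, near infinity $h$ is a multiple of the equilibrium potential of an ellipsoid.

Let $E$ be the smallest ellipsoid of its confocal family that contains $K$. It is nondegenerate because $K$ has interior points. By (3.13), the equilibrium potentials of confocal ellipsoids are proportional near infinity. By analytic continuation, $h$ is therefore a multiple of the equilibrium potential of $E$ throughout the complement of $E$. So $h$ is constant on $\partial E$.

Since $\partial E$ touches $K$, this constant is $1$. Thus $\partial E\subseteq K\subseteq E$, and star-shapedness gives $K=E$.

7. *Continuation in the covariance.* To prove (ii), suppose that $\mathcal M(\Sigma)$ is uncountable for a set of matrices $\Sigma$ that is not null. By Step 3, $AK$ has property (M) for these $\Sigma$. We show that it then has property (M) for all $\Sigma$.

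Let $\nu_A$ be the normalised equilibrium measure of $AK$. Take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $K$. Let $\mathcal H$ be the completion of $C_c^\infty(K^c)$ in the norm $\|\nabla\cdot\|_{L^2}$. The hitting probability $h_\Sigma$ of $K$ is the unique element of $\chi+\mathcal H$ such that

$$\int\Sigma\nabla h_\Sigma\cdot\nabla w\,dy=0\qquad\text{for all }w\in\mathcal H.$$

This form defines an invertible operator on $\mathcal H$ that is linear in $\Sigma$. Hence $h_\Sigma-\chi\in\mathcal H$ is real analytic in $\Sigma$. For any polynomial $\psi$,

$$\int\psi\,d\nu_A=\frac{\int\Sigma\nabla h_\Sigma\cdot\nabla\big(\chi\,(\psi\circ A)\big)\,dy}{\int\Sigma\nabla h_\Sigma\cdot\nabla\chi\,dy}.$$

So the moments of $\nu_A$ are analytic in $\Sigma$, and so are the coefficients $c_i(\varphi)$ in (3.18) for $\nu=\nu_A$.

Let $\xi$ be uniformly distributed on $K$. By (3.18) and analyticity in $z$, property (M) for $AK$ is equivalent to

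$$c_i(\varphi)=c_i(1)\,\mathsf E\,\varphi(A\xi)\tag{3.22}$$

for all $i\ge0$ and all homogeneous harmonic polynomials $\varphi$. Both sides are analytic on the connected cone of positive definite matrices, and they agree on a set that is not null. They therefore agree everywhere.

8. *Collapse to a line.* Fix a unit vector $e$, and take

$$A_n=ee^{\top}+\tfrac1n(\mathrm{Id}-ee^{\top}).$$

The sets $A_nK$ lie in a fixed ball $\{|w|\le R\}$. Along a subsequence, $\nu_{A_n}$ converges weakly to a probability measure $\nu$ on the line $\mathbb Re$.

Let $\rho>2R$. The potentials converge outside the ball and $\partial\Omega_\rho(\nu)$ is null. Hence the indicators of the uniformly bounded sets $\Omega_\rho(\nu_{A_n})$ converge almost everywhere to that of $\Omega_\rho(\nu)$. By Step 7, the mean of a harmonic polynomial $\varphi$ over $\Omega_\rho(\nu_{A_n})$ is $\mathsf E\,\varphi(A_n\xi)$. In the limit,

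$$\frac1{|\Omega_\rho(\nu)|}\int_{\Omega_\rho(\nu)}\varphi\,dy=\mathsf E\,\varphi\big((\xi\cdot e)\,e\big).\tag{3.23}$$

Thus $\nu$ has property (M$_\infty$). Being carried by a line, it has an axis of symmetry whatever the shape of $K$. By Step 5, for a fixed large $\rho$ the set $\Omega_\rho(\nu)$ is an ellipsoid of revolution. Let $\alpha e$ be its centre, and let $a_1$ and $a_2$ be its squared semi-axes along and across $e$.

9. *Identification of $K$.* Let $\zeta$ be uniform on the unit ball, and take $\varphi(y)=P_k(y-\alpha e)$ in (3.23). For odd $k$ the left side vanishes. For even $k$ it is a polynomial in $(a_1,a_2)$. By MacLaurin's theorem this polynomial is unchanged when the same number is added to both arguments, so it equals its value at $(a_1-a_2,0)$. We obtain

$$\mathsf E(\xi\cdot e-\alpha)^k=(a_1-a_2)^{k/2}\,\mathsf E\,\zeta_1^k\qquad(k\text{ even}).$$

The case $k=2$ shows that $a_1>a_2$. Bounded laws are determined by their moments, so $\xi\cdot e$ has the law of $\alpha+(a_1-a_2)^{1/2}\zeta_1$.

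Let $\xi'$ be uniform on the ellipsoid that gives it the same mean and covariance as $\xi$. Then $\xi\cdot e$ and $\xi'\cdot e$ are distributed as affine images of the symmetric variable $\zeta_1$, with equal means and variances. They therefore have the same law, for every $e$. By the Cramér–Wold theorem, $\xi$ and $\xi'$ have the same law. Since $K$ is the closure of its interior, it is the support of this law, and so it is an ellipsoid. This proves (ii). □

**Remark 1.** Equation (3.7) contains the known one-dimensional constants. Take $m=1/2$.

- In (c) with $d=1$, let $a_1\downarrow0$ and write $s_*=z^2$. The equation becomes $4\Phi(z)-2z\Phi'(z)-3=0$, with $\Phi$ the standard normal distribution function. Its root $z=1.12\ldots$ is the constant of [10] that solves the driftless case of [7].
- In (b) with $d=1$, the stopping level $\ell=s_*/2$ solves $(1+2\gamma\ell)e^{-2\gamma\ell}=1/2$. This is the Brownian case of [2].
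- In (a) with the unit ball of $\mathbb R^3$, the stopping radius is the root $2.879\ldots$ of $R^3-3R^2+1=0$. This case falls under [9].

**Remark 2.** The continuation set grows with the target, because $p$ does. In the setting of (a), any two ellipsoids $E\subseteq K\subseteq E'$ therefore give explicit inner and outer bounds for the stopping surface of $K$.

**Remark 3.** The linear term in (3.18) drops out for every $i\ge1$. So property (M$_\infty$) holds to first order for every perturbation of a ball, and Theorem 3.3 cannot be obtained by linearising there. It is the freedom to vary $\Sigma$ that reduces the general case to the axially symmetric one. We have not determined whether the null set of covariances in Theorem 3.3(ii) is always empty. Nor have we determined whether the countable sets in (ii) and (iii) can contain a prescribed value such as $m=1/2$.

## References

[1] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press, 1999.

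[2] E. J. Baurdoux and J. M. Pedraza, Predicting the last zero of a spectrally negative Lévy process, arXiv:1805.12190.

[3] E. J. Baurdoux and J. M. Pedraza, $L^p$ optimal prediction of the last zero of a spectrally negative Lévy process, arXiv:2003.06869.

[4] S. Christensen, F. Crocce, E. Mordecki and P. Salminen, On optimal stopping of multidimensional diffusions, *Stochastic Process. Appl.* 129 (2019).

[5] S. Christensen and P. Salminen, Riesz representation and optimal stopping with two case studies, arXiv:1309.2469.

[6] E. DiBenedetto and A. Friedman, Bubble growth in porous media, *Indiana Univ. Math. J.* 35 (1986).

[7] J. du Toit, G. Peskir and A. N. Shiryaev, Predicting the last zero of Brownian motion with drift, *Stochastics* 80 (2008).

[8] A. Friedman, *Variational Principles and Free-Boundary Problems*, Wiley, 1982.

[9] K. Glover and H. Hulley, Optimal prediction of the last-passage time of a transient diffusion, *SIAM J. Control Optim.* 52 (2014).

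[10] S. E. Graversen, G. Peskir and A. N. Shiryaev, Stopping Brownian motion without anticipation as close as possible to its ultimate maximum, *Theory Probab. Appl.* 45 (2001).

[11] F. S. Ham, Shape-preserving solutions of the time-dependent diffusion equation, *Quart. Appl. Math.* 17 (1959).

[12] G. Horvay and J. W. Cahn, Dendritic and spheroidal growth, *Acta Metall.* 9 (1961).

[13] D. Khavinson and E. Lundberg, A tale of ellipsoids in potential theory, *Notices Amer. Math. Soc.* 61 (2014).

[14] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[15] G. Peskir, On the American option problem, *Math. Finance* 15 (2005).

[16] S. C. Port and C. J. Stone, *Brownian Motion and Classical Potential Theory*, Academic Press, 1978.

[17] M. Sakai, *Quadrature Domains*, Lecture Notes in Math. 934, Springer, 1982.

[18] A. N. Shiryaev, On conditional-extremal problems of the quickest detection of nonpredictable times of the observable Brownian motion, *Theory Probab. Appl.* 53 (2009).

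[19] M. A. Urusov, On a property of the moment at which Brownian motion attains its maximum and some optimal stopping problems, *Theory Probab. Appl.* 49 (2005).
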